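\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{factA}{Fact A}
\newtheorem*{factB}{Fact B}
\newtheorem*{factC}{Fact C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cs}{2^{\N}}

\begin{document}

\title[Every Polish group is graphic]{A Borel graph whose components are the orbits of a given Polish group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the orbits of any Borel action of a Polish group are the
connected components of a Borel graph, and that the components can be given
diameter at most two. Thus every Polish group is graphic, which answers a
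question of Arant, Kechris and Lutz. If all orbits are uncountable, we show
moreover that the space is Borel isomorphic, orbit by orbit, to its product
with the Cantor space.
\end{abstract}

\maketitle

\section{Introduction}

The orbit equivalence relation of a Borel action of a Polish group is
analytic, but it may fail to be Borel. Isomorphism of countable graphs is a
standard example~\cite{FS}. One may still hope that such a relation is
\emph{Borel graphable}, that is, that its classes are the connected
components of a Borel graph. Arant, Kechris and Lutz~\cite{AKL} showed that
some analytic equivalence relations are not Borel graphable. They called a
Polish group \emph{graphic} if all its Borel actions have Borel graphable
orbit equivalence relations. Locally compact groups are graphic because their
orbit equivalence relations are Borel. It is proved in~\cite{AKL} that
$S_\infty$ and all connected Polish groups are graphic, and that countable
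products of graphic groups are graphic. The question whether every Polish
group is graphic is raised there, and we know of no earlier solution. We show
that the answer is yes.

\begin{theorem}\label{thm:main}
Let a Polish group $G$ act in a Borel way on a standard Borel space $X$.
There is a Borel graph on $X$ whose connected components are the orbits, and
in which any two points of one orbit are at distance at most two.
\end{theorem}

The bound two cannot be lowered when the orbit equivalence relation is not
Borel. The same construction gives a structure theorem, which has content for
Borel orbit equivalence relations as well.

\begin{theorem}\label{thm:product}
Suppose in addition that all orbits are uncountable. Then there is a Borel
map $k\colon X\times\Cs\to G$ such that
\[
\Psi(x,\omega)=k(x,\omega)\,x
\]
is a bijection of $X\times\Cs$ onto $X$.
\end{theorem}

For locally compact groups, a product decomposition of the orbit equivalence
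relation follows from Kechris's theorem on countable sections~\cite{Ke92}.
Actions of general Polish groups need not have such sections.
Theorem~\ref{thm:product} implies, for example, that an action of $G$ with
uncountable orbits has exactly the same orbits as some action of any
prescribed Polish group containing $G$ as a closed subgroup.

The method comes from Krokhalev's construction of a planar Borel set with no
Borel projection~\cite{Kr}. There each point of a certain set receives a
Cantor family of lines that are \emph{private} to it. The family is obtained
by iterating a jumping lemma along a binary tree. The choice of a line within
the family records the witness to an analytic condition, and the
Lusin--Suslin theorem shows that the set of records is Borel. We give each
$x\in X$ a Cantor family of private points in its own orbit, and join $x$ to
$gx$ through the private point of $x$ that records $g$. To find these points,
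we write a binary sequence into the orbit by smaller and smaller jumps. The
difficulty is that the product of the jumps must converge in $G$, so the size
permitted to a jump depends on the jumps already made. The sequence, however,
has to be read from the final point alone. We resolve this by making the
jumps of each level an involution. Every point then has only finitely many
possible histories, and the next jump can be made small enough for all of
them.

Section~\ref{sec:framework} collects the classical results that we use and
defines private points. Section~\ref{sec:margin} measures how far a point can
be moved without losing a recorded digit. The private points are constructed
in Section~\ref{sec:private}, and both theorems are deduced in
Section~\ref{sec:proofs}. The appendices treat countable orbits and two
consequences of Theorem~\ref{thm:product}.

\subsection*{Sources of the ideas}
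Besides the scheme of~\cite{Kr}, we use three known devices. Coding a group
element in an intermediate point of the orbit is the approach to
graphability taken in~\cite{AKL}. The cores of Section~\ref{sec:margin} are a
form of Vaught's transforms~\cite{Va}. The first step of the jumping lemma is
the usual greedy construction of a maximal Borel matching; see~\cite{KM}.

\subsection*{AI use}
The proofs and the text were produced by an AI model.

\section{The encoding and the dynamical formulation}\label{sec:framework}

\subsection{Three classical facts}
A \emph{Borel graph} on $X$ is a symmetric Borel subset of $X\times X$ that
misses the diagonal. A set $P$ is \emph{comeager in} an open set $U$ if
$U\setminus P$ is meager. We index the digits of $\omega\in\Cs$ by $n\ge1$.
We use without comment that every standard Borel space admits a Borel
injection into $\Cs$, and a Borel bijection onto $\Cs$ if it is uncountable
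\cite[Thm.~15.6]{Ke}.

\begin{factA}[Lusin--Suslin; see~{\cite[Cor.~15.2]{Ke}}]
An injective Borel map between standard Borel spaces sends Borel sets to
Borel sets.
\end{factA}

\begin{factB}[see~{\cite[Thm.~16.1, Cor.~18.7]{Ke}}]
Let $X$ and $G$ be Polish spaces, let $R\subset X\times G$ be Borel, and
write $R_x=\{g:(x,g)\in R\}$.
\begin{enumerate}[label=(\alph*)]
\item For every nonempty open $U\subset G$, the set of $x$ for which $R_x$ is
comeager in $U$ is Borel.
\item If no $R_x$ is meager, there is a Borel map $\sigma\colon X\to G$ with
$\sigma(x)\in R_x$ for all $x$.
\end{enumerate}
\end{factB}

\begin{factC}[Becker--Kechris~{\cite[Thm.~5.2.1]{BK}}]
If a Polish group acts in a Borel way on a standard Borel space, then the
space has a Polish topology which generates its Borel sets and makes the
action continuous.
\end{factC}

By Fact~C, we assume from now on that $X$ is Polish and that the action is
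continuous. Fix a countable dense subgroup $\Gamma\subset G$ and a base
$V_0\supset V_1\supset\cdots$ of symmetric open neighbourhoods of the
identity. Fix also a complete compatible metric $\rho$ on $G$, and write
$B(h,r)$ for its open balls. No invariance of $\rho$ is assumed.

\subsection{Reduction to uncountable orbits}
Countable orbits are described by the following standard lemma, proved in
Appendix~\ref{app:countable}.

\begin{lemma}\label{lem:countable}
The orbit $Gx$ is countable if and only if the stabilizer of $x$ is open, and
in that case $Gx=\Gamma x$. The union $X_c$ of the countable orbits is an
$F_\sigma$ set.
\end{lemma}

It follows that
\[
\{(x,\gamma x):x\in X_c,\ \gamma\in\Gamma,\ \gamma x\ne x\}
\]
is a Borel graph, which joins any two distinct points of a countable orbit
and has no other edges. The set $X\setminus X_c$ is an invariant $G_\delta$
set, hence a Polish space with a continuous action. It suffices to prove
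Theorem~\ref{thm:main} for this space. \emph{Until the end of
Section~\ref{sec:proofs}, all orbits are assumed to be uncountable.}

\subsection{Private points}

\begin{definition}
A \emph{Borel family of private points} is an injective map
$\Phi\colon X\times\Cs\to X$ of the form
\[
\Phi(x,\omega)=p(x,\omega)\,x,
\]
where $p\colon X\times\Cs\to G$ is Borel.
\end{definition}

Thus the points $\Phi(x,\omega)$ lie in the orbit of $x$, and none of them is
assigned to any other base point. To obtain injectivity, we construct one
Borel map $d\colon X\to\Cs$ that takes every value on every orbit. The point
$\Phi(x,\omega)$ will be chosen so that its $d$-value is a code for the pair
$(x,\omega)$.

\section{Thin sets and the margin function}\label{sec:margin}

\subsection{Category along orbits}
For a Borel set $A\subset X$ and a point $x\in X$, put
\[
A[x]=\{g\in G:gx\in A\}.
\]
This is a Borel subset of $G$, and for every $h\in G$,
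\begin{equation}\label{eq:translate}
A[hx]=A[x]\,h^{-1},\qquad (hA)[x]=h\,A[x].
\end{equation}
Call $A$ \emph{thin} if $A[x]$ is meager for every $x\in X$, and
\emph{thick} if $X\setminus A$ is thin. Countable unions of thin sets are
thin. By~\eqref{eq:translate}, translates of thin sets are thin as well.
Hence, if $S$ is thin, then $X\setminus\Gamma S$ is a thick
$\Gamma$-invariant Borel set disjoint from $S$.

The \emph{core} of $A$ is
\[
A^\circ=\{x\in X:A[x]\text{ is comeager in }V_i\text{ for some }i\}.
\]
It need not be contained in $A$.

\begin{lemma}\label{lem:core}
Let $A,C\subset X$ be Borel.
\begin{enumerate}[label=(\roman*)]
\item For $x\in X$ and $h\in G$, we have $hx\in A^\circ$ if and only if
$A[x]$ is comeager in some open neighbourhood of $h$.
\item The set $A^\circ$ is Borel, and $A\setminus A^\circ$ is thin.
\item If $A$ and $C$ are disjoint, so are $A^\circ$ and $C^\circ$. If $A$ and
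$C$ differ by a thin set, then $A^\circ=C^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{eq:translate}, because right multiplication by
$h$ is a homeomorphism of $G$. The core is Borel by Fact~B(a). Given $x$, the
Baire property provides an open set $U$ that differs from $A[x]$ by a meager
set. By (i), $gx\in A^\circ$ for every $g\in U$. Therefore
$(A\setminus A^\circ)[x]$ lies in the meager set $A[x]\setminus U$, which
proves (ii). Two disjoint sets cannot both be comeager in a nonempty open
subset of $G$. This gives the first assertion of (iii), and the second is
immediate from the definition.
\end{proof}

\subsection{The margin function}
Let $A\subset X$ be Borel, $x\in X$, and $h\in\Gamma$. Define the
\emph{margin} $m_A(x,h)$ to be the largest number $2^{-j}$, $j\ge0$, such
that $A[x]$ is comeager in $B(h,2^{-j})$. If there is no such number, put
$m_A(x,h)=0$. By Fact~B(a), the function $m_A$ is Borel on $X\times\Gamma$.
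By Lemma~\ref{lem:core}(i), it is positive whenever $hx\in A^\circ$, and for
all $g\in G$,
\begin{equation}\label{eq:margin}
\rho(g,h)<m_A(x,h)\quad\Longrightarrow\quad gx\in A^\circ.
\end{equation}
There is no exceptional set of elements $g$ in~\eqref{eq:margin}. This
matters because we will apply it to limits of products of jumps, which need
not be generic.

\section{Construction of private points}\label{sec:private}

\subsection{The jumping lemma}
To record one digit we need two disjoint sets and a way to jump from either
of them to the other. The size of the jump may be restricted in an arbitrary
Borel manner.

\begin{lemma}[Jumping lemma]\label{lem:jump}
Let $Y\subset X$ be a thick Borel set, and let $\nu\colon Y\to\{0,1,2,\dots\}$
be Borel. There are a thick $\Gamma$-invariant Borel set $Y'\subset Y$, a
Borel partition $Y'=A^0\sqcup A^1$, and a Borel map $v\colon Y'\to\Gamma$
such that
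\begin{enumerate}[label=(\roman*)]
\item the map $Ty=v(y)\,y$ is an involution of $Y'$ exchanging $A^0$ and
$A^1$;
\item $v(y)\in V_{\nu(y)}$ for every $y\in Y'$;
\item $A^e\subset(A^e)^\circ$ for $e=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1. Match as many points as possible.}
Fix a countable base of $X$. List as $(O_k,\gamma_k)$, $k\ge0$, all pairs
consisting of a basic open set and an element of $\Gamma$ with
$O_k\cap\gamma_kO_k=\varnothing$. Starting from $N_0=Y$, define
\begin{align*}
M_k&=\{y\in O_k:\ y,\gamma_ky\in N_k\ \text{ and }\
\gamma_k\in V_{\nu(y)}\cap V_{\nu(\gamma_ky)}\},\\
N_{k+1}&=N_k\setminus(M_k\cup\gamma_kM_k).
\end{align*}
The Borel sets $M_k$ and $\gamma_kM_k$, $k\ge0$, are pairwise disjoint.
Consequently $Y$ is partitioned into
\[
M^0=\bigcup_kM_k,\qquad M^1=\bigcup_k\gamma_kM_k,\qquad N=\bigcap_kN_k.
\]
Put $v=\gamma_k$ on $M_k$ and $v=\gamma_k^{-1}$ on $\gamma_kM_k$. Then
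$y\mapsto v(y)y$ is an involution exchanging $M^0$ and $M^1$. Since the
neighbourhoods $V_i$ are symmetric, $v(y)\in V_{\nu(y)}$ on both sets.

The unmatched points have the following property:
\begin{equation}\label{eq:maximal}
y,\gamma y\in N,\quad\gamma\in\Gamma\cap V_{\nu(y)}\cap V_{\nu(\gamma y)}
\quad\Longrightarrow\quad\gamma y=y.
\end{equation}
Indeed, if $\gamma y\ne y$, then $y$ has a basic neighbourhood $O$ disjoint
from $\gamma O$. The pair $(O,\gamma)$ equals some $(O_k,\gamma_k)$. Then
$y\in M_k$, contrary to $y\in N$.

\emph{2. Show that $N$ is thin.}
Suppose it is not. Then there are $x\in X$ and $i\ge0$ for which the Borel
set
\[
P=\{g\in G:gx\in N,\ \nu(gx)=i\}
\]
is nonmeager. It is therefore comeager in a nonempty open set $U$. Choose
$g\in U$ outside the meager set
$\bigcup_{\gamma\in\Gamma}\gamma^{-1}(U\setminus P)$. Then $\gamma g\in P$
whenever $\gamma\in\Gamma$ and $\gamma g\in U$; in particular, $g\in P$.

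The set $W=V_i\cap Ug^{-1}$ is an open neighbourhood of the identity.
By~\eqref{eq:maximal} with $y=gx$, every element of $\Gamma\cap W$ fixes
$gx$. The stabilizer of $gx$ is closed and $\Gamma\cap W$ is dense in $W$, so
the stabilizer contains $W$ and is open. By Lemma~\ref{lem:countable} the
orbit of $gx$ is countable, a contradiction.

\emph{3. Discard a thin set.}
By the previous step and Lemma~\ref{lem:core}(ii), the set
\[
S=(X\setminus Y)\cup N\cup\bigl(M^0\setminus(M^0)^\circ\bigr)
\cup\bigl(M^1\setminus(M^1)^\circ\bigr)
\]
is thin. Put $Y'=X\setminus\Gamma S$ and $A^e=M^e\cap Y'$. Our involution
moves each point by an element of $\Gamma$, so it preserves $Y'$. This gives
(i) and (ii). Finally, $A^e\subset(M^e)^\circ$ by the choice of $S$, and
$(M^e)^\circ=(A^e)^\circ$ by Lemma~\ref{lem:core}(iii).
\end{proof}

\subsection{Writing a binary sequence into an orbit}
We next attach to each base point a binary tree of nested balls in $G$. The
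balls depend on the base point. The sets from which the digits are read do
not.

\begin{lemma}\label{lem:write}
There are a thick Borel set $Y\subset X$ and Borel maps $d\colon X\to\Cs$ and
$\mu\colon Y\times\Cs\to G$ such that
\[
d\bigl(\mu(x,\omega)\,x\bigr)=\omega
\qquad\text{for all }x\in Y,\ \omega\in\Cs.
\]
\end{lemma}

\begin{proof}
We construct thick $\Gamma$-invariant Borel sets
$X=Y_0\supset Y_1\supset\cdots$. For $n\ge1$, the set $Y_n$ will come from
the jumping lemma, together with a partition $A_n^0\sqcup A_n^1$, a map
$v_n$, and an involution $T_n$. For every binary word $s$ of length $n$ we
also construct Borel maps
\[
h_s\colon Y_n\to\Gamma,\qquad r_s\colon Y_n\to\{2^{-j}:j\ge n\},
\]
beginning with $h_\varnothing=1$ and $r_\varnothing=1$. Write
\[
K_s(x)=\{g\in G:\rho(g,h_s(x))\le r_s(x)\}.
\]
For $n\ge1$, $x\in Y_n$, $|s|=n-1$, and $e\in\{0,1\}$, we require that
\begin{enumerate}[label=(C\arabic*)]
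\item\label{C1} $h_{se}(x)x$ equals either $h_s(x)x$ or $T_n(h_s(x)x)$;
\item\label{C2} $K_{se}(x)\subset K_s(x)$;
\item\label{C3} $gx\in(A_n^e)^\circ$ for every $g\in K_{se}(x)$.
\end{enumerate}
Let $n\ge1$, and assume that levels $0,\dots,n-1$ have been constructed.

\emph{1. List the possible histories.}
Each of $T_1,\dots,T_{n-1}$ moves points by elements of $\Gamma$ and hence
preserves $Y_{n-1}$. For $y\in Y_{n-1}$, define the finite set
\[
F(y)=\{T_1^{\varepsilon_1}T_2^{\varepsilon_2}\cdots
T_{n-1}^{\varepsilon_{n-1}}y:\ \varepsilon_1,\dots,\varepsilon_{n-1}\in\{0,1\}\}
\subset Y_{n-1};
\]
for $n=1$ this means $F(y)=\{y\}$. Let $x\in Y_{n-1}$ and $|s|=n-1$.
By~\ref{C1} at the earlier levels, there are
$\varepsilon_1,\dots,\varepsilon_{n-1}\in\{0,1\}$ with
$h_s(x)x=T_{n-1}^{\varepsilon_{n-1}}\cdots T_1^{\varepsilon_1}x$. Since the
maps $T_j$ are involutions,
\begin{equation}\label{eq:history}
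x\in F\bigl(h_s(x)x\bigr).
\end{equation}

\emph{2. Choose jumps that suit every history.}
For $h\in\Gamma$ and $r>0$, let $i(h,r)$ be the least $i$ such that
$V_ih\subset B(h,r/2)$. For $y\in Y_{n-1}$, put
\[
\nu(y)=\max\bigl\{i\bigl(h_s(x),r_s(x)\bigr):x\in F(y),\ |s|=n-1\bigr\}.
\]
The maps $h_s$ and $r_s$ are Borel and take countably many values, and the
maps $T_j$ are Borel. So $\nu$ is a maximum of $4^{n-1}$ Borel functions.
Apply the jumping lemma to $Y_{n-1}$ and $\nu$ to obtain $Y_n$, $A_n^0$,
$A_n^1$, $v_n$, and $T_n$.

\emph{3. Define the next balls.}
Let $x\in Y_n$, $|s|=n-1$, and $e\in\{0,1\}$. The point $y=h_s(x)x$ belongs
to $Y_n$, because $Y_n$ is $\Gamma$-invariant. Set
\[
h_{se}(x)=
\begin{cases}
h_s(x),&y\in A_n^e,\\
v_n(y)\,h_s(x),&y\in A_n^{1-e}.
\end{cases}
\]
Then~\ref{C1} holds, and in both cases
$h_{se}(x)x\in A_n^e\subset(A_n^e)^\circ$. Hence
\[
r_{se}(x)=\tfrac12\min\bigl\{r_s(x),\ m_{A_n^e}\bigl(x,h_{se}(x)\bigr)\bigr\}
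\]
is positive and has the form $2^{-j}$ with $j\ge n$. Both new maps are Borel.
Condition~\ref{C3} follows from~\eqref{eq:margin}.

By~\eqref{eq:history} we have $\nu(y)\ge i(h_s(x),r_s(x))$. Since
$v_n(y)\in V_{\nu(y)}$, this gives
\[
\rho\bigl(h_{se}(x),h_s(x)\bigr)<r_s(x)/2.
\]
As $r_{se}(x)\le r_s(x)/2$, condition~\ref{C2} follows. This completes the
induction.

\emph{4. Pass to the limit.}
The Borel set $Y=\bigcap_nY_n$ is thick. Let $x\in Y$ and $\omega\in\Cs$. The
closed balls $K_{\omega_1\cdots\omega_n}(x)$ are nested and have radii at
most $2^{-n}$. By completeness of $\rho$, the limit
\[
\mu(x,\omega)=\lim_{n\to\infty}h_{\omega_1\cdots\omega_n}(x)
\]
exists and belongs to all of these balls. The map $\mu$ is Borel, being a
pointwise limit of Borel maps on $Y\times\Cs$.

For $z\in X$, let the $n$-th digit of $d(z)$ be $1$ if $z\in(A_n^1)^\circ$,
and $0$ otherwise. The map $d$ is Borel by Lemma~\ref{lem:core}(ii).
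By~\ref{C3}, the point $\mu(x,\omega)x$ lies in $(A_n^{\omega_n})^\circ$ for
every $n$. The cores of $A_n^0$ and $A_n^1$ are disjoint by
Lemma~\ref{lem:core}(iii), so $d(\mu(x,\omega)x)=\omega$.
\end{proof}

\subsection{A Borel family of private points}

\begin{lemma}\label{lem:private}
The action has a Borel family of private points.
\end{lemma}

\begin{proof}
Take $Y$, $d$, and $\mu$ from Lemma~\ref{lem:write}. Every set $Y[x]$ is
comeager, so Fact~B(b) gives a Borel map $\sigma\colon X\to G$ with
$\sigma(x)x\in Y$ for all $x\in X$. Fix a Borel injection
$c\colon X\times\Cs\to\Cs$, and put
\[
p(x,\omega)=\mu\bigl(\sigma(x)x,\,c(x,\omega)\bigr)\,\sigma(x),
\qquad\Phi(x,\omega)=p(x,\omega)\,x.
\]
The map $p$ is Borel, and $d\circ\Phi=c$. Since $c$ is injective, so is
$\Phi$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

Let $\Phi$ and $p$ be given by Lemma~\ref{lem:private}.

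\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a Borel injection $\iota\colon G\to\Cs$, and let
\[
z(x,g)=\Phi(x,\iota(g))\qquad(x\in X,\ g\in G).
\]
The map $z$ is Borel and injective. Hence so are the two maps
\[
(x,g)\longmapsto\bigl(x,z(x,g)\bigr),\qquad
(x,g)\longmapsto\bigl(gx,z(x,g)\bigr)
\]
from $X\times G$ to $X\times X$. By Fact~A their ranges are Borel. Take the
union of the two ranges, symmetrize it, and remove the diagonal. The result
is a Borel graph.

The points $x$, $gx$, and $z(x,g)$ lie in one orbit, so no edge joins
different orbits. Conversely, let $y=gx$. Each of $x$ and $y$ is equal or
adjacent to $z(x,g)$, so their distance is at most two. The countable orbits
were dealt with after Lemma~\ref{lem:countable}, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
We apply the Schr\"oder--Bernstein argument to $\Phi$ and to the injection
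$j(x)=(x,\mathbf0)$, where $\mathbf0$ is the zero sequence. Put
\[
C_0=X\setminus\Phi(X\times\Cs),\qquad C_{n+1}=\Phi(j(C_n)),\qquad
C=\bigcup_{n\ge0}C_n.
\]
These sets are Borel by Fact~A. Define $k=1$ on $j(C)$ and $k=p$ elsewhere.
Then $\Psi$ maps $j(C)$ bijectively onto $C$. On the complement of $j(C)$ it
agrees with $\Phi$, and so maps this complement bijectively onto
\[
\Phi(X\times\Cs)\setminus\Phi(j(C))
=(X\setminus C_0)\setminus\bigcup_{n\ge1}C_n=X\setminus C.
\]
Thus $\Psi$ is a bijection.
\end{proof}

\appendix
\section{Countable orbits}\label{app:countable}

\begin{proof}[Proof of Lemma~\ref{lem:countable}]
The stabilizer $G_x$ is closed. If $Gx$ is countable, then countably many
cosets of $G_x$ cover $G$. By the Baire category theorem, $G_x$ has an
interior point and is therefore open. Conversely, if $G_x$ is open, then
$\Gamma$ meets every left coset of $G_x$. Hence $Gx=\Gamma x$, which is
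countable. It follows that
\[
X_c=\bigcup_{i\ge0}\ \bigcap_{g\in V_i}\{x\in X:gx=x\},
\]
and each of the intersections is closed.
\end{proof}

\section{Two consequences of the product theorem}\label{app:consequences}

Let $F$ and $E$ be equivalence relations on standard Borel spaces $W$ and
$X$. A \emph{Borel reduction} of $F$ to $E$ is a Borel map $f\colon W\to X$
such that $w\mathrel{F}w'$ if and only if $f(w)\mathrel{E}f(w')$.

\begin{corollary}\label{cor:iso}
Let $E$ be the orbit equivalence relation of a Borel action of a Polish group
on $X$, with all orbits uncountable, and let $f$ be a Borel reduction of $F$
to $E$.
\begin{enumerate}[label=(\alph*)]
\item There is an injective Borel reduction that induces the same map
$W/F\to X/E$ as $f$.
\item Suppose that $F$ also arises from such an action, that the map induced
by $f$ is a bijection, and that its inverse is induced by a Borel map
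$f'\colon X\to W$. Then some Borel bijection $W\to X$ induces the same map as
$f$. In particular, $F$ and $E$ are Borel isomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take a Borel injection $\iota\colon W\to\Cs$ and use the map
$w\mapsto\Psi(f(w),\iota(w))$. For (b), we may assume by (a) that both $f$
and $f'$ are injective. The Schr\"oder--Bernstein construction and Fact~A
give a Borel bijection that agrees at each point with $f$ or with
$(f')^{-1}$. Both maps send a point $w$ into the $E$-class of $f(w)$.
\end{proof}

Mackey's construction of induced actions extends an action of a closed
subgroup to the whole group, at the cost of enlarging the space; see
\cite[Thm.~2.3.5]{BK}. If only the orbits are to be preserved, and they are
uncountable, the space can be kept.

\begin{corollary}\label{cor:induced}
Let $G$ be a closed subgroup of a Polish group $H$, and let $G$ act in a
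Borel way on $X$ with all orbits uncountable. Then $H$ has a Borel action on
$X$ with the same orbits. If the action of $G$ is free, the action of $H$ can
be taken to be free.
\end{corollary}

\begin{proof}
There is a Borel set $R\subset H$ meeting every left coset of $G$ exactly
once \cite[Thm.~12.17]{Ke}. Write $h=\tau(h)\kappa(h)$ with $\tau(h)\in R$
and $\kappa(h)\in G$. The maps $\tau$ and $\kappa$ are Borel by Fact~A. The
induced action of $H$ on $R\times X$ is
\[
h\cdot(t,x)=\bigl(\tau(ht),\ \kappa(ht)x\bigr).
\]
For $g\in G$ and $t,t'\in R$, the element $t'gt^{-1}$ sends $(t,x)$ to
$(t',gx)$. So the orbit of $(t,x)$ is $R\times Gx$, and its stabilizer is
$tG_xt^{-1}$.

Choose a Borel bijection $\beta\colon R\times\Cs\to\Cs$. By
Theorem~\ref{thm:product} and Fact~A, the formula
\[
\Theta\bigl(t,\Psi(x,\omega)\bigr)=\Psi\bigl(x,\beta(t,\omega)\bigr)
\]
defines a Borel bijection $\Theta\colon R\times X\to X$. It maps $R\times Gx$
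onto $Gx$ for every $x$. Transporting the induced action by $\Theta$ gives
the required action of $H$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AKL}
T.~Arant, A.~S.~Kechris and P.~Lutz,
\emph{Borel graphable equivalence relations},
arXiv:2409.08624 (2024).

\bibitem{BK}
H.~Becker and A.~S.~Kechris,
\emph{The Descriptive Set Theory of Polish Group Actions},
London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem{FS}
H.~Friedman and L.~Stanley,
\emph{A Borel reducibility theory for classes of countable structures},
J. Symbolic Logic \textbf{54} (1989), 894--914.

\bibitem{Ke92}
A.~S.~Kechris,
\emph{Countable sections for locally compact group actions},
Ergodic Theory Dynam. Systems \textbf{12} (1992), 283--295.

\bibitem{Ke}
A.~S.~Kechris,
\emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KM}
A.~S.~Kechris and B.~D.~Miller,
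\emph{Topics in Orbit Equivalence},
Lecture Notes in Mathematics 1852, Springer, 2004.

\bibitem{Kr}
D.~Krokhalev,
\emph{A bounded Borel set in the plane none of whose orthogonal projections is Borel},
arXiv:2610.29809 (2026).

\bibitem{Va}
R.~Vaught,
\emph{Invariant sets in topology and logic},
Fund. Math. \textbf{82} (1974), 269--294.

\end{thebibliography}

\end{document}
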